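# Constant Independence Fails for Quadratic Probing and Double Hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear probing takes constant expected time with every 5-independent hash function, and Pătraşcu and Thorup showed that 5 is optimal. We show that no constant independence suffices for the other classical open-addressing schemes, at any positive load factor. Quadratic probing can need $n^{3/2-o(1)}$ expected time to insert $n$ keys with a $(\log n)^{\Omega(1)}$-independent hash function. Double hashing and uniform probing require independence $\Omega(\log n/\log\log n)$, nearly matching the upper bound of Schmidt and Siegel. We also prove that $O(\log n)$-independence suffices for every fixed-offset scheme, including quadratic probing, at every fixed load below 1.

## 1. Introduction

We insert a fixed sequence of $n=\lfloor\alpha m\rfloor$ distinct keys into a table $\mathbb Z_m$. The load $\alpha\in(0,1)$ is fixed and $m$ is sufficiently large. The hash value $h(x)$ determines a probe sequence $v_0,v_1,\dots$, and $x$ takes the first empty cell in it. We call $v_0$ the *home* of $x$. The *cost* is the number of probes. If $m$ probes fail, the key is dropped at cost $m$.

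- **Fixed offsets:** $v_i=h(x)+r_i$, where $(r_i)$ is a permutation of $\mathbb Z_m$ with $r_0=0$. Linear probing has $r_i=i$.
- **Quadratic probing:** $v_i=h(x)+r_i$ with $r_i=(ai^2+bi)/2$, for fixed integers $a\ge1$, $b\ge0$ with $a+b$ even. This includes $i^2$ and $i(i+1)/2$.
- **Double hashing:** $m$ is prime, $h(x)=(h_1,h_2)\in\mathbb Z_m\times(\mathbb Z_m\setminus\{0\})$, and $v_i=h_1+ih_2$.
- **Uniform probing:** $h(x)$ is a permutation of $\mathbb Z_m$.

A random function $h$ is *$k$-independent* if its values on any $k$ distinct keys are independent and exactly uniform.

### Previous results

Carter and Wegman [3] asked for their analysis of limited randomness to be extended to double hashing and open addressing. For linear probing this is settled. Pagh, Pagh and Ružić [13] proved that 5-independence gives constant expected cost. Pătraşcu and Thorup [14] constructed a 4-independent function with cost $\Omega(\log n)$. Even 2-independence guarantees total expected insertion time $O(n\log n)$ [13, 14].

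For double hashing and uniform probing, Schmidt and Siegel [15] proved that $O(\log n)$-independence gives constant expected cost at every fixed load below 1.

Quadratic probing was analysed only recently, assuming full randomness. Constant cost was first proved at small loads [10, 7]. At load $1-\varepsilon$, Hu et al. [9] proved expected cost $\varepsilon^{-1-o(1)}$. Guo, Pettie and Wan [8] proved the bound $1+2\varepsilon^{-2}$ for all fixed offsets. They asked how much independence is needed to preserve these guarantees.

To my knowledge, no previous result excluded the possibility that 5-independence suffices for all these schemes.

### New results

**Theorem 1 (quadratic probing).** Fix any $\alpha\in(0,1)$.

(a) There is a $\lfloor\log^{1/5}n\rfloor$-independent hash function for which the last insertion costs $\Omega(\sqrt n)$ with probability at least $1-1/m$.

(b) There is a $\lfloor\log^{1/30}n\rfloor$-independent hash function for which each of the last $\lceil n/2\rceil$ insertions has expected cost at least $n^{1/2-o(1)}$. The expected total cost is therefore at least $n^{3/2-o(1)}$.

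In (b), the slow keys have fully random hash values, independent of everything else. The table itself is bad. In contrast, the 4-independent construction in [14] relies on correlating one query with the table.

**Theorem 2 (double hashing and uniform probing).** For every $\alpha\in(0,1)$ and $\gamma>0$, each of these schemes has an $\Omega(\log n/\log\log n)$-independent hash function for which the last insertion has expected cost at least $n^{1/2-\gamma}$.

**Theorem 3 (upper bound).** For every $\alpha\in(0,1)$ there is $K$ with the following property. For quadratic probing and every fixed-offset scheme, and for every $\lceil K\log m\rceil$-independent hash function, the expected cost of each insertion is within $O(1/m)$ of its value under full randomness.

The independence needed to guarantee constant expected cost is therefore as follows.

| Scheme | Necessary | Sufficient |
|---|---|---|
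| Linear probing | 5 [14] | 5 [13] |
| Quadratic probing | $\log^{1/5}n$ (new) | $O(\log n)$ (new) |
| Double hashing, uniform probing | $\Omega(\log n/\log\log n)$ (new) | $O(\log n)$ [15] |

This answers the question in [8] up to the exponent of the logarithm, which I do not determine. Theorem 2 concerns one $k$-independent function that supplies both the start and the step. It does not address the variant where these come from two mutually independent functions.

### Approach

Both lower bounds use the following observation.

> **Filling rule.** If a key has $v_j=p$, and $v_0,\dots,v_{j-1}$ are occupied when it is inserted, then $p$ is occupied afterwards.

Iterating the rule gives a deep AND–OR formula whose truth forces a cell to be occupied. We bias the earliest keys to satisfy this formula, in a way that no $k$ hash values reveal.

For quadratic probing, each level of the formula doubles the independence. This step develops the balancing of clustering against anti-clustering in [14], and is related to hardness amplification for AND–OR formulas [11, 2, 16]. For double hashing we use linear programming duality and hypercontractivity, standard tools for limited independence [4, 1], together with polynomial extrapolation. The upper bound combines the tail bound of [8] with inclusion–exclusion over local witnesses, in the spirit of [15, 10].

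## 2. Preliminaries

Logarithms are natural unless indicated, and $\beta=\lceil\log m\rceil$. Keys outside the insertion sequence receive independent uniform hash values.

A function on a finite product space with the uniform measure has the orthogonal decomposition [12, Ch. 8]
$$f=\sum_S f_S,\qquad f_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,\mathbb E[f\mid\text{the variables in }S'].$$
It has *degree at most $k$* if $f_S=0$ whenever $|S|>k$. The components of a product of functions on disjoint variables are the products of their components.

We identify a distribution with its density $\mu$. Every $k$ variables are independent and uniform under $\mu$ exactly when $\mu_S=0$ for $1\le|S|\le k$. We then call $\mu$ *$k$-wise uniform*.

## 3. Quadratic probing

### 3.1 Doubling the independence

Put $\|\mu\|_{(z)}=\sum_{S\ne\emptyset}z^{|S|}\|\mu_S\|_\infty$. For $Z\ge1$, call a distribution *$(d,Z)$-hidden* if it is $(d-1)$-wise uniform and $\|\mu\|_{(z)}\le1$ at $z=Z^{-1/d}$. Call an event *$(d,Z)$-forcible* if it has probability 1 under such a distribution. Increasing $Z$ preserves both properties.

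**Lemma 4.** Let $w\ge Z^2+1$. For $1\le t\le w$ and $1\le i\le j_t\le M$, let $F_{t,i}$ be $(d,Z)$-forcible events on pairwise disjoint sets of variables. Then $\bigvee_t\bigwedge_iF_{t,i}$ is $(2d,(2wMZ)^2)$-forcible.

*Proof.* Let $z=Z^{-1/d}$, and let $\mu^{t,i}$ be a hidden distribution forcing $F_{t,i}$. Define
$$\bar\mu^{t,i}=1-\frac1{w-1}\sum_{d\le|S|<2d}\mu^{t,i}_S .$$
The sum has mean zero and absolute value at most $z^{-2d}=Z^2\le w-1$. So $\bar\mu^{t,i}$ is a distribution, and it is also $(d,Z)$-hidden. Set
$$\nu=\frac1w\sum_{t=1}^w\ \prod_i\mu^{t,i}\prod_{t'\ne t}\prod_i\bar\mu^{t',i}.$$
The $t$-th term forces the $t$-th conjunction, so $\nu$ forces the disjunction.

Suppose $0<|S|<2d$. If $S$ meets at least two of the variable sets, it meets one of them in between 1 and $d-1$ variables. Then $\nu_S=0$. Otherwise $S$ lies in the variable set of a single $F_{t,i}$, and
$$\nu_S=\tfrac1w\big(\mu^{t,i}_S+(w-1)\bar\mu^{t,i}_S\big)=0.$$

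Finally, put $z'=z(2wM)^{-1/d}$. Each factor has $\|\cdot\|_{(z')}\le1/(2wM)$, and each product has at most $wM$ factors. Hence
$$\|\nu\|_{(z')}\le\big(1+1/(2wM)\big)^{wM}-1<1.$$
Since $(z')^{-2d}=(2wMZ)^2$, the lemma follows. ∎

### 3.2 Filling any thin set

Let $s_0=\beta^{100}$ and $s_\ell=s_{\ell-1}^{26}$. A multiset of cells is *$\ell$-thin* if, for some integer $J\in[s_\ell,m^{3/7}]$, every cyclic interval of $J^2$ cells contains at most
$$J^{0.99}s_\ell^{-0.95}$$
of its elements. We call $J$ its *scale*.

**Proposition 5.** Let $L\ge1$ and $s_L\le m^{1/7}$. Let $Y$ be a union of two $L$-thin sets. There is a $(2^L-1)$-independent hash function on the first $\lfloor n/2\rfloor$ keys such that, with probability at least $1-1/m$, their insertion fills every cell of $Y$.

*Proof.* Split these keys into consecutive groups $G_0,\dots,G_L$, each of size at least $m/\beta$. This is possible because $L=O(\log\log m)$. Partition the table into intervals, called *blocks*, with lengths in $[B,2B)$, where $B=s_0^6$.

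Draw a fully random hash function $g$. Let $\Gamma$ record its values on $G_1,\dots,G_L$, and record only the block of $g(x)$ for $x\in G_0$. Given $\Gamma$, the positions of the keys of $G_0$ within their blocks are independent and uniform. We will change only the joint distribution of these positions.

Call $j$ *available* for $(p,\ell)$ if $p-r_j\in g(G_\ell)$. With probability at least $1-1/m$, both of the following hold.

1. Every block receives at least $B/(2\beta)$ keys of $G_0$.
2. For all $p$, all $1\le\ell\le L$ and all integers $J\in[s_0,m^{3/7}]$, at least $J/(4\beta)$ indices in $[J,2J)$ are available for $(p,\ell)$.

For condition 2, the cells $p-r_j$ are distinct because $r_{2J}=O(m^{6/7})$. Each is hit with probability at least $1/(2\beta)$. The indicators are negatively associated, so Chernoff bounds apply [5]. Each instance of either condition fails with probability at most $\exp(-s_0/(16\beta))$, and a union bound finishes the estimate.

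If a condition fails, keep $g$. Otherwise fix $\Gamma$ and proceed as follows.

**The forest.** We build a forest whose nodes are labelled by cells. Different nodes may have the same label. Its roots, on level $L$, are the elements of $Y$. We maintain that the labels on level $\ell$ form a union of two $\ell$-thin multisets.

Given level $\ell\ge1$, put $\sigma=s_{\ell-1}$ and $w=\sigma^{17}$. Each node $p$, belonging to a multiset of scale $J$, selects $w$ available indices $j\in[J,2J)$, with repetition allowed. Each selection creates a *branch* of new children labelled
$$p-r_j+r_i\qquad(0\le i<j).$$

*Claim.* The indices can be selected so that each interval of $\sigma^6$ cells meets at most $\beta$ branches.

To see this, select all indices independently and uniformly from the available ones. Fix such an interval $I$ and one of the two multisets. A branch of $p$ can meet $I$ only if $p$ lies in a certain interval of length $\sigma^6+r_{2J}=O(J^2)$. By thinness there are $O(J^{0.99}\sigma^{-24.7})$ such nodes.

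Fix one of them and a cell $y\in I$. The congruence $y\equiv p-r_j+r_i$ determines the positive integer $r_j-r_i=O(J^2)$. Since
$$2(r_j-r_i)=(j-i)\big(a(j+i)+b\big),$$
the divisor bound leaves $O(J^{0.01})$ possible pairs $(i,j)$. A given branch therefore meets $I$ with probability $O(\beta\sigma^6J^{-0.99})$. The expected number of branches meeting $I$ is
$$O(\beta\sigma^{17+6-24.7})\le1.$$
By independence, at least $\beta$ branches meet $I$ with probability at most $1/\beta!<1/m$. A union bound over the $m$ intervals proves the claim. Fix such a selection.

Call a child *early* if $i<\sigma^2$, and *late* otherwise.

- An interval of $\sigma^6$ cells contains at most $\beta\sigma^2\le\sigma^{2.02}$ early children. They are thus $(\ell-1)$-thin with scale $\sigma^3$.
- Since $r_{i+1}-r_i>i$, an interval of $\sigma^2$ cells contains at most one late child from each branch. It contains at most $\beta\le\sigma^{0.04}$ in total. The late children are thus $(\ell-1)$-thin with scale $\sigma$.

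This maintains the invariant. On each level $\ell<L$, both scales are at most $s_\ell^3$.

**Forcing the forest.** The nodes on level 0 are the leaves. By the two bounds above, each block contains at most $4\beta s_0^4\le B/(2\beta)$ leaves. Assign to each leaf its own key of $G_0$ from that block.

The event of a leaf is that its assigned key hashes to its cell. The event of any other node is that, in some branch, the events of all children hold. By the filling rule and induction, the event of a level-$\ell$ node implies that its cell is occupied once $G_\ell$ has been inserted.

A leaf event is $(1,s_0^8)$-forcible, because the corresponding point mass has density at most $2B$. Suppose the events on level $\ell-1$ are $(2^{\ell-1},\sigma^8)$-forcible. Lemma 4 applies, since $w\ge\sigma^{16}+1$ and distinct leaves use distinct keys. If $\ell<L$, we can take $M=2s_\ell^3$, and
$$(2wM\sigma^8)^2=16\sigma^{50}s_\ell^6\le s_\ell^8.$$
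So the events on level $\ell$ are $(2^\ell,s_\ell^8)$-forcible. On level $L$ we apply the lemma once more, now with no need to bound $M$. It gives a $(2^L-1)$-wise uniform distribution forcing each root event.

Draw the positions of the assigned keys from the product of these distributions. Draw all other positions independently and uniformly. Given $\Gamma$, any $2^L-1$ keys have the same joint distribution as under $g$. The resulting function is therefore $(2^L-1)$-independent. It fills $Y$ whenever conditions 1 and 2 hold. ∎

### 3.3 Proof of Theorem 1

Let $T$ be the largest integer with $r_T\le m/2$. Then $T=\Theta(\sqrt m)$.

**Part (a).** Take the largest $L$ with $s_L\le m^{1/7}$. Since $\log2/\log26>0.21$,
$$2^L=\Omega\big((\log m/\log\log m)^{0.21}\big),$$
which exceeds $1+\log^{1/5}n$ for large $m$.

Hash the last key $q$ uniformly and put $Y=\{h(q)+r_i:i<T\}$. The elements with $i<s_L^2$ form an $L$-thin set of scale $s_L^3$. The others form an $L$-thin set of scale $s_L$. Apply Proposition 5 conditionally on $h(q)$, and hash all remaining keys independently. When $Y$ is full, inserting $q$ costs more than $T$.

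**Part (b).** We find a single union of two thin sets that contains the first $T$ probes from many homes.

Let $P=\lfloor\log m/\log\log m\rfloor$, let $\mathcal P$ be the set of primes in $(P,2P]$, and let $Q$ be their product. Then $|\mathcal P|=\Theta(P/\log P)$ and $Q=e^{O(P)}=m^{o(1)}$. Define
$$Y^*=\{y\in\mathbb Z:\ 8ay+b^2\text{ is a square, possibly zero, modulo every }\pi\in\mathcal P\}.$$
The identity $8ar_i+b^2=(2ai+b)^2$ gives $Q\mathbb Z+r_i\subseteq Y^*$ for every $i$.

Take the largest $L$ with $\log s_L\le P^{1/6}$. Since $0.21/6>1/30$, we have $2^L-1\ge\log^{1/30}n$. Put $s=s_L$ and $N=\lfloor\frac14\log_2P\rfloor$.

Call $y\in Y^*$ *crowded* if $[y,y+s^2)$ contains at least $N$ elements of $Y^*$. An interval of $s^2$ integers contains fewer than $N$ uncrowded elements of $Y^*$, as one sees by considering the leftmost one.

Each crowded $y$ has a *pattern* $0=e_1<\dots<e_N<s^2$ with all $y+e_i\in Y^*$. There are at most $s^{2N}$ patterns. Fix one, and let $W$ be the set of integers having this pattern in a given interval of length $s^{8N}$. We bound $|W|$ by Gallagher's larger sieve argument [6].

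Only $O(N^2\log s)=o(|\mathcal P|)$ primes divide some difference $e_i-e_j$ with $i\ne j$. For any other $\pi\in\mathcal P$, the linear polynomials $8a(y+e_i)+b^2$ have distinct roots modulo $\pi$. Weil's bound says that the quadratic character sum of a nonempty product of them has absolute value at most $N\sqrt\pi$. Expanding the indicator that all are nonzero squares, and allowing for their roots, shows that $W$ meets at most
$$2^{-N}\pi+N\sqrt\pi+N\le\nu:=C P^{3/4}$$
residue classes modulo $\pi$, for an absolute constant $C$.

Suppose $|W|\ge2\nu$. By Cauchy–Schwarz, each such prime divides $y-y'$ for at least $|W|^2/\nu-|W|\ge|W|^2/(2\nu)$ ordered pairs of distinct elements of $W$. Summing over these primes gives $\Omega(|W|^2P^{1/4}/\log P)$. However, each difference is divisible by at most $8N\log s/\log P=O(P^{1/6})$ primes of $\mathcal P$. This is a contradiction, so $|W|<2\nu\le P$.

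Now view $Y=Y^*\cap[0,m)$ as a set of cells. Passing to cyclic intervals at most doubles our counts.

- Its uncrowded part is $L$-thin with scale $s$, since $2N\le s^{0.04}$.
- Its crowded part is $L$-thin with scale $s^{4N}=m^{o(1)}$, since $2Ps^{2N}\le s^{3.96N-0.95}$.

Use Proposition 5 to fill $Y$ with the first half of the keys. Hash the second half independently and uniformly. Each later key has its home in $Q\mathbb Z\cap[0,m/2)$ with probability at least $1/(2Q)$. In that case its first $T$ probes lie in $Y$. Its expected cost is therefore at least
$$(1-1/m)\,T/(2Q)=n^{1/2-o(1)}.\qquad∎$$

## 4. Double hashing and uniform probing

We prove Theorem 2 with the bound $m^{1/2-2\gamma}$, for $0<\gamma<1/10$. This suffices after renaming $\gamma$. In both schemes, any two probes of a uniformly hashed key form a uniform ordered pair of distinct cells.

Set
$$T=\lfloor m^{1/2-\gamma}\rfloor,\quad J=B=\beta^3,\quad D=\Big\lfloor\frac{\gamma\log m}{100\log\beta}\Big\rfloor,\quad N=TJ^D,$$
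$$A=10+\frac{100}\gamma,\qquad k=\Big\lfloor\frac{\gamma\log m}{2(A+6)\log\beta}\Big\rfloor .$$
Note that $\beta^D\le m^{\gamma/100}$ and $k=\Theta(\log n/\log\log n)$.

Split the keys before the last key $q$ into consecutive groups $G_0,\dots,G_D$, each of size at least $m/\beta$. Partition the table into blocks with lengths in $[B,2B)$.

Starting from a fully random function, reveal $h(q)$ and the block containing the home of each key of $G_0$. With probability at least $1-me^{-\beta^2}$, every block receives a key. If this fails, keep the fully random function. Otherwise designate one key in each block. The following variables are then independent and uniform:

- $\xi_x$, the first $J$ probes of $x$, for $x\in G_1\cup\dots\cup G_D$;
- for each block, the home of its designated key. We call this vector $\eta$.

Any $k$-wise uniform distribution of $(\xi,\eta)$ gives a $k$-independent hash function: complete each hash value independently from its conditional distribution.

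### 4.1 A planted distribution

Build a forest from $\xi$. Its level-$D$ nodes are the first $T$ probes of $q$. For a node $p$ on level $\ell\ge1$, choose the lexicographically first pair $(x,j)$ with $x\in G_\ell$ and $\xi_x(j)=p$. Its children are $\xi_x(0),\dots,\xi_x(j-1)$. Every level has at most $N$ nodes.

The construction *succeeds* if all required pairs exist, the chosen keys are distinct, and on each level below $D$ the nodes lie in distinct blocks. On success let $\Lambda(\xi)$ be the set of level-0 nodes. Otherwise put $\Lambda(\xi)=\emptyset$.

For uniform $\xi$, success has probability at least $1/2$. Indeed, suitable pairs exist for all cells and levels except with probability $mDe^{-\beta^2}$. Moreover, level $\ell$ is independent of the values of $G_\ell$. Given that its nodes are distinct, a further failure at this level requires one of three events.

1. One key has two probes among the nodes. This has probability $O(J^2N^2/m)$.
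2. Two keys each have a probe among the nodes, and two of their other probes, one from each key, share a block. This has probability $O(J^4N^2B/m)$.
3. One key has a probe among the nodes and two other probes in a common block. This has probability $O(J^3NB/m)$. For double hashing, this uses that the step is uniform conditional on any one probe.

Summed over all levels, these probabilities are $o(1)$.

Define the *planted distribution* $\mu$ as follows. Draw $\xi$ uniformly. For each $y\in\Lambda(\xi)$, set the home of the designated key of its block to $y$. Draw the other coordinates of $\eta$ uniformly.

Let $\mathcal E$ be the event that the construction succeeds and every $y\in\Lambda(\xi)$ is the home of a designated key. Then $\mu(\mathcal E)\ge1/2$. By the filling rule, $\mathcal E$ implies that inserting $q$ costs more than $T$.

The distribution $\mu$ need not be $k$-wise uniform. The next lemma lets us replace it with one that is. We write $\mathbb Ef$ for the uniform expectation.

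**Lemma 6.** Every nonnegative $f(\xi,\eta)$ of degree at most $k$ satisfies $\mathbb E_\mu f\le m^{\gamma/2}\,\mathbb Ef$.

*Proof of Theorem 2 from Lemma 6.* Linear programming duality gives
$$\max_{\nu\ k\text{-wise uniform}}\nu(\mathcal E)=\min\{\mathbb Ef:\ \deg f\le k,\ f\ge\mathbf 1_{\mathcal E}\}.$$
By the lemma, the right side is at least $m^{-\gamma/2}/2$. Use a maximizing $\nu$. The expected cost of $q$ is at least $(1-o(1))\,Tm^{-\gamma/2}/2\ge m^{1/2-2\gamma}$. ∎

### 4.2 Proof of Lemma 6

Draw $(\xi,\eta)$ from $\mu$. Form $\xi'$ by independently keeping each $\xi_x$ with probability $\theta$ and otherwise resampling it. Then
$$F(\theta)=\mathbb E[f(\xi',\eta)]$$
is a polynomial of degree at most $k$, and $F(1)=\mathbb E_\mu f$. We will show that
$$0\le F(\theta)\le\beta^{5k}\,\mathbb Ef\qquad\text{for }0\le\theta\le\beta^{-A}.\tag{1}$$
By the extremal property of Chebyshev polynomials, a polynomial of degree at most $k$ bounded by $M$ in absolute value on $[0,\theta_0]$ is at most $(4/\theta_0)^kM$ at 1. Thus (1) gives $F(1)\le\beta^{(A+6)k}\mathbb Ef\le m^{\gamma/2}\mathbb Ef$, as required.

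**Discarding rare values of $\xi'$.** Call $\xi'$ *good* if no cell occurs more than $\beta^6$ times among its probes. The count for a cell is a sum of independent indicators with mean at most $J$. So $\xi'$ is bad with probability at most $me^{-\beta^6}$.

There are at most $m$ variables, each with at most $m^J$ values. Since $f\ge0$, its conditional expectation given at most $k$ variables is at most $m^{Jk}\mathbb Ef$. The decomposition in Section 2 gives
$$\|f\|_\infty\le(4m^{J+1})^k\,\mathbb Ef\le e^{2\beta^5}\mathbb Ef.$$
Hence bad $\xi'$ contribute at most $\mathbb Ef$ to $F(\theta)$.

Fix a good $\xi'$. By symmetry, conditional on $\xi'$ the variables $\xi_x$ are independent. Each is copied from $\xi'_x$ with probability $\theta$ and is otherwise uniform.

**The leaves are hard to predict.** Put $\rho=1/(2J)$. We claim that every set $Y$ of at most $2BN$ cells satisfies
$$\mathbb E\big[(1+\rho)^{|\Lambda\cap Y|}\ \big|\ \xi'\big]\le e.\tag{2}$$

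Let $u_\ell(v)=\sum_{x\in G_\ell}\Pr[\xi_x=v\mid\xi']$. Define $W_0=\rho\mathbf 1_Y$ and
$$W_\ell(p)=\sum_{j<J}\ \sum_{v:\,v_j=p}u_\ell(v)\Big(\prod_{i<j}\big(1+W_{\ell-1}(v_i)\big)-1\Big).$$

Expand $(1+\rho)^{|\Lambda\cap Y|}=\sum_{S\subseteq\Lambda\cap Y}\rho^{|S|}$. Each $S$ determines the subforest joining it to the roots. Label each internal node of this subforest by its chosen key $x$, value $v$ and index $j$. The keys are distinct, so a given labelled forest occurs with probability at most the product of the probabilities $\Pr[\xi_x=v\mid\xi']$. Sum over all labelled forests, dropping the distinctness requirement. This bounds the left side of (2) by
$$\prod_{p\text{ a root}}(1+W_D(p)).$$

Let $M_\ell=\max_pW_\ell(p)$, $S_\ell=\sum_pW_\ell(p)$ and $\kappa=2\theta J\beta^6\le\beta^{-100/\gamma}$. If $M_{\ell-1}\le1/J$, the large parenthesis in the definition of $W_\ell$ is at most $2\sum_{i<j}W_{\ell-1}(v_i)$. Split $u_\ell$ into its uniform and copied parts. Use pairwise uniformity of probes for the first part and goodness for the second. This gives
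$$M_\ell\le J^2S_{\ell-1}/m+\kappa M_{\ell-1},\qquad S_\ell\le(J^2+\kappa)S_{\ell-1}.$$
By induction,
$$S_\ell\le(2J^2)^\ell|Y|,\qquad M_\ell\le\kappa^\ell\rho+(2J^2)^\ell|Y|/m.$$
Our parameters satisfy
$$T(2J^2)^D|Y|/m\le2\beta^3m^{-1.9\gamma},\qquad\kappa^D\le\beta^{100/\gamma}/m.$$
The first estimate maintains the hypothesis $M_\ell\le1/J$ throughout the induction. Together they give $TM_D\le1$, proving (2).

**Finishing the estimate.** Let $\phi$ be the density of $\eta$ given $\xi'$. It is the average over $\Lambda$ of $\prod_{y\in\Lambda}(1+\psi_y)$, where $1+\psi_y$ is the density of the point mass at $y$ within its block. Each $\psi_y$ has mean zero. Also $|\langle\psi_y,\psi_{y'}\rangle|\le2B$ when $y$ and $y'$ share a block.

Take conditionally independent copies $\Lambda,\Lambda'$, and let $Y$ be the union of the blocks meeting $\Lambda'$. By (2), the part of $\phi$ of degree at most $k$ satisfies
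$$\|\phi^{\le k}\|_2^2\le\mathbb E\sum_{t\le k}\binom{|\Lambda\cap Y|}{t}(2B)^t\le e\,(2B/\rho)^k.$$

Put $g=f(\xi',\cdot)$. Every value of every coordinate of $\eta$ has uniform probability at least $1/(2B)$. Hypercontractivity [12, Ch. 10] therefore gives $\|g\|_4\le(\sqrt3\,(2B)^{1/4})^k\|g\|_2$. By Hölder's inequality, $\|g\|_2\le(3\sqrt{2B})^k\,\mathbb Eg$. Hence
$$\mathbb E[g\phi]\le\|\phi^{\le k}\|_2\|g\|_2\le\sqrt e\,(9\beta^{4.5})^k\,\mathbb Eg.$$
Average over good $\xi'$, recalling that $\xi'$ is uniform, and add the contribution of bad $\xi'$. This proves (1). ∎

## 5. Logarithmic independence suffices for fixed offsets

First assume that the offsets form a permutation. Put $c=(1-\alpha)^2/2$, and write $\Pr_*$ for probability under full randomness. We use the following result of Guo, Pettie and Wan [8, Section 5]. If $O$ is the occupied set after at most $\alpha m$ insertions, then every set $A$ of cells satisfies
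$$\Pr\nolimits_*[A\subseteq O]\le e^{-c|A|}.\tag{3}$$

We also use *monotonicity*. Omitting keys can only shrink the occupied set at each time. Consequently each remaining key's path of probed cells becomes a prefix of its old path. This follows by induction over the insertions.

Split any sequence of at most $n$ keys into $O(1/\delta)$ consecutive batches of at most $\delta m$ keys. The constant $\delta$, fixed below, depends only on $c$. Let $O_r$ be the occupied set after $r$ batches.

**Proposition 7.** For each $r$ and $C\ge1$ there is $K$ such that every $\lceil K\log m\rceil$-independent function satisfies
$$\big|\Pr[A\subseteq O_r]-\Pr\nolimits_*[A\subseteq O_r]\big|\le m^{-C}\qquad\text{whenever }|A|\le C\log m.$$

*Proof.* We induct on $r$, the case $r=0$ being trivial. Fix a nonempty $A$, write $O=O_{r-1}$, and let $G$ be batch $r$. Put $u=\lceil C_1\log m\rceil$, where $C_1$ is sufficiently large in terms of $C$ and $c$.

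Conditioning on $t$ hash values reduces independence by at most $t$. By the induction hypothesis and inclusion–exclusion, we can therefore choose $K$ so that any $2u+1$ hash values are independent and the following holds.

> $(*)$ Conditional on the values of any at most $2u+1$ keys of $G$, and for any set $U$ of at most $2u$ cells, the law of $O\cap U$ is within $\ell_1$-distance $e^{-10u}$ of its fully random law.

**Counting clusters.** A *cluster rooted at* a nonempty set $R$ of cells is a pair $(X,U)$ with $X\subseteq G$ and
$$U=R\cup\bigcup_{x\in X}P_x.$$
Here each $P_x$ is a nonempty prefix of the probe sequence of $x$, and the intersection graph of $R$ and the $P_x$ must be connected. Whether $(X,U)$ is a cluster depends only on $h|_X$. Call it *small* if $|U|\le2u$ and $|X|\le2u+1$. Call it *full* if $|U\setminus(R\cup O)|\le|X|$.

Put $\lambda=ce^{-c}/4$ and $H=12/\lambda$. For sufficiently small $\delta=\delta(c)$, we claim that
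$$\mathbb E\sum_{\text{small }(X,U)}H^{|X|}e^{-c|U\setminus R|/4}\le2e^{|R|}.\tag{4}$$

To encode a cluster, maintain a list $V$ of cells, initially $R$ in increasing order. Repeatedly take the earliest unprocessed key $x$ for which $P_x$ meets $V$. Record three numbers:

- the index $i_x$ of its first probe in $V$;
- the position $a_x$ of that cell in the list;
- $t_x=|P_x\setminus V|$.

Then append $P_x\setminus V$ in probe order. We have $0\le i_x\le t_x$ and $\sum_xt_x=|U\setminus R|$.

Given $X$ and $R$, these triples determine $h|_X$ and $U$. Indeed, the next key is the earliest unprocessed one with $a_x\le|V|$: every such key has a prefix meeting $V$, and the key actually chosen is among them. Its home is determined by $a_x$ and $i_x$. The cells appended are its first $t_x$ probes outside $V$.

There are at most $(\delta m)^s/s!$ sets $X$ of size $s$, and each assignment of their homes has probability $m^{-s}$. Writing $t=t_1+\dots+t_s$, the left side of (4) is thus at most
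$$\sum_{s\ge0}\frac{(H\delta)^s}{s!}\sum_{t_1,\dots,t_s\ge0}(|R|+t)^se^{-ct/4}\prod_j(t_j+1).$$
Since $y^s/s!\le(8/c)^se^{cy/8}$, this is at most
$$e^{|R|}\sum_{s\ge0}\Big(\frac{8H\delta}{c}\sum_{t\ge0}(t+1)e^{-ct/8}\Big)^s.$$
Choose $\delta$ so that the ratio of this geometric series is at most $1/2$. This proves (4).

Now condition on $h|_X$ for a small cluster, and put $t=|U\setminus R|$. Under full randomness, (3) bounds the probability that it is full by
$$\sum_{j\le|X|}\binom tj e^{-c(t-j)}\le\lambda^{-|X|}(1+\lambda e^c)^te^{-ct}\le\lambda^{-|X|}e^{-3ct/4}.$$
By $(*)$, twice the last bound holds under $h$. Combining this with (4) gives, both under $h$ and under full randomness,
$$\mathbb E\sum_{\text{small full }(X,U)}12^{|X|}e^{c|U\setminus R|/2}\le4e^{|R|}.\tag{5}$$

**A truncated expansion.** For $X\subseteq G$, insert just the keys of $X$, in order, into the table $O$. Let $f(X)$ indicate that all of $A$ is then occupied. Let $U(X)$ be the union of $A$ and the paths in this run. Define
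$$\hat f(X)=\sum_{X'\subseteq X}(-1)^{|X\setminus X'|}f(X'),\qquad\text{so that}\quad f(G)=\sum_{X\subseteq G}\hat f(X).$$

Call $X$ *connected* if $A$ and these paths have a connected intersection graph. If $X$ is not connected, monotonicity shows that keys outside the component of $A$ do not affect $f(X')$ for any $X'\subseteq X$. Hence $\hat f(X)=0$. If $X$ is connected, $(X,U(X))$ is a full cluster rooted at $A$, and $|X|\le|U(X)|$. Set
$$\Phi=\sum_{X\text{ connected},\ |U(X)|\le u}\hat f(X).$$
We need three estimates.

*The second moment.* Two sets $X,X'$ in this sum give a small cluster $(X\cup X',U(X)\cup U(X'))$. It is full by monotonicity. A given union $X''$ arises from at most $3^{|X''|}$ pairs, each with $|\hat f(X)\hat f(X')|\le4^{|X''|}$. By (5),
$$\mathbb E\Phi^2\le4e^{|A|}.$$

*The truncation error.* If $\Phi\ne f(G)$, some connected $X$ has $|U(X)|>u$. By monotonicity, the component of $A$ in the run of all of $G$ then has more than $u$ cells.

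Replay that run one probe at a time, tracking the components of $A$ and the paths so far. A probe adds at most one new cell to the current key's component, or merges it with one other component. So the first component to exceed $u$ cells has at most $2u$ cells. All its keys, except possibly the current one, occupy distinct cells in it. All its cells outside $A\cup O$ are occupied by its own keys. It is therefore a small full cluster rooted either at $A$ or at a single cell. By (5),
$$\Pr[\Phi\ne f(G)]\le4(m+1)e^{|A|}e^{-c(u-|A|)/2}.$$
For large $C_1$, Cauchy–Schwarz and the second-moment bound give $\mathbb E|\Phi-f(G)|\le m^{-C}/3$. The same holds under full randomness.

*The expectation.* Group the terms of $\Phi$ by $(X,U)$, where $U=U(X)$. For fixed $(X,U)$, the term is determined by $h|_X$ and $O\cap U$: simulate the run, and return zero if a probe leaves $U$. The term is bounded by $2^u$ in absolute value, and vanishes unless $(X,U)$ is a cluster with $|X|\le|U|\le u$. By $(*)$ and (4),
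$$|\mathbb E\Phi-\mathbb E_*\Phi|\le2e^{|A|}e^{cu/4}\,2^ue^{-10u}\le m^{-C}/3.$$

Since $f(G)$ indicates $A\subseteq O_r$, adding the three errors completes the induction. ∎

*Proof of Theorem 3.* Condition on the hash value of the key being inserted. Its cost exceeds $T$ exactly when its first $T$ probes are occupied. Apply Proposition 7 to the preceding keys with $C=3+3/c$. The number of batches is bounded in terms of $\alpha$, so the resulting $K$ depends only on $\alpha$.

For $T\le C\log m$, the probability that the cost exceeds $T$ is within $m^{-3}$ of its fully random value. For larger $T$, both probabilities are $O(m^{-3})$, by (3) and the case $T=\lfloor C\log m\rfloor$. Summing over $T<m$ proves the theorem for permutations.

For quadratic probing, the first $\Theta(\sqrt m)$ offsets are distinct modulo $m$. Complete them to a permutation. The two insertion processes agree unless some key uses more than $C\log m$ probes. This has probability $O(m^{-2})$ under either distribution, so it changes each expected cost by $O(1/m)$. ∎

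## References

1. P. Austrin and J. Håstad. Randomly supported independence and resistance. STOC 2009.
2. M. Bun and J. Thaler. Hardness amplification and the approximate degree of constant-depth circuits. arXiv:1311.1616.
3. J. L. Carter and M. N. Wegman. Universal classes of hash functions. *J. Comput. Syst. Sci.* 18, 1979.
4. L. Bazzi. Polylogarithmic independence can fool DNF formulas. *SIAM J. Comput.* 38, 2009.
5. D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. *Random Struct. Algorithms* 13, 1998.
6. P. X. Gallagher. A larger sieve. *Acta Arith.* 18, 1971.
7. Y. Guo, S. Pettie and C. Wan. A simple analysis of quadratic probing and other open addressing schemes. arXiv:2608.08013.
8. Y. Guo, S. Pettie and C. Wan. A sharp analysis of fixed offset hash tables. arXiv:2610.31363.
9. Y. Hu, W. Kuszmaul, J. Liang, S. Walzer, H. Yu and R. Zhou. Quadratic probing insertions are $\varepsilon^{-(1+o(1))}$ time. arXiv:2608.28512.
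10. W. Kuszmaul and Z. Xi. Towards an analysis of quadratic probing. ICALP 2024.
11. M. Minsky and S. Papert. *Perceptrons*. MIT Press, 1969.
12. R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
13. A. Pagh, R. Pagh and M. Ružić. Linear probing with constant independence. *SIAM J. Comput.* 39, 2009.
14. M. Pătraşcu and M. Thorup. On the $k$-independence required by linear probing and minwise independence. arXiv:1302.5127.
15. J. P. Schmidt and A. Siegel. The analysis of closed hashing under limited randomness. STOC 1990.
16. A. A. Sherstov and P. Wu. Near-optimal lower bounds on the threshold degree and sign-rank of AC⁰. arXiv:1901.00988.
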